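\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\gd}{\gamma_{\textsc{d}}}
\newcommand{\gn}{\gamma_{\textsc{n}}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}

\title{\textbf{Nilpotent local Schwarz and multi-trace iterations\\ in the presence of junctions}}
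\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Helmholtz transmission problems on arbitrary polyhedral partitions, with junctions and with arbitrary wave numbers, we construct bounded transmission operators for which the parallel Schwarz method is exact after finitely many iterations, although sub-domains only exchange traces across common faces. The number of iterations is of the order of the diameter of the adjacency graph, and is asymptotically within a factor two of the best possible. The associated local multi-trace operator has finite spectrum. A discrete counterpart, with an iteration count independent of the mesh, is also established.
\end{abstract}

\section*{Introduction}

Wave propagation in composite media is commonly simulated by splitting space into sub-domains $\Omega_j$, solving a local problem in each of them, and iterating. In the parallel Schwarz method of Lions and Despr\'es \cite{Lions,Despres}, the local problems are coupled by the conditions
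\[
(\partial_{n_j}+\Lambda_j)\,u_j^{m+1}=(\partial_{n_j}+\Lambda_j)\,u^{m}_{\mathrm{neighbours}}\qquad\textrm{on }\partial\Omega_j .
\]
Convergence is governed by the transmission operators $\Lambda_j$. The method is called optimal when it yields the exact solution after finitely many steps, that is, when its iteration operator is nilpotent. Optimized Schwarz methods and sweeping preconditioners are designed as approximations of such ideal methods \cite{GZ19,GZ22}.

Nataf, Rogier and de Sturler \cite{NRS} proved that exterior Dirichlet-to-Neumann maps are optimal for decompositions into strips, and Nier \cite{Nier} extended this to adjacency graphs without cycles. Junctions, also called cross points, create cycles, and the optimal methods known in that case change the way information is exchanged. The method of Gander and Kwok \cite{GK} handles any decomposition in two iterations, but all sub-domains communicate with each other. The method of Leng and Ju \cite{LJ} is exact for checkerboard decompositions of a homogeneous medium, and exchanges values computed in absorbing layers outside the sub-domains; see also the discussion in \cite{GZ22}. The method of Claeys and Parolin \cite{CP} converges geometrically with junctions, by means of a non-local exchange operator. To our knowledge, it was not known whether the Schwarz method written above can be nilpotent on a general partition.

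The same difficulty arises with the local multi-trace formulation \cite{HJ}, whose block Jacobi iteration is related to optimal Schwarz methods \cite{CDG}. Let $A$ be the block diagonal Calder\'on operator, and $\Pi$ the operator that swaps traces across interfaces. Claeys \cite{Claeys} showed that $A\Pi+\Pi A$ is nilpotent when the wave numbers coincide and there is no junction, and deduced that the spectrum of $A-\alpha\Pi$ is $\{\pm\sqrt{1+\alpha^2}\}$. His proof rests on the adjacency graph being a tree, and his experiments indicate that the conclusion fails at junctions.

We prove here that cycles and junctions are no obstruction to nilpotency. For every polyhedral partition and all wave numbers, there are bounded operators $\Lambda_j$ such that the Schwarz method is exact after $2\delta+4$ iterations, whereas no choice of $\Lambda_j$ makes it exact after $\delta$ iterations (Theorem \ref{Main}). The integer $\delta$ is the diameter of the adjacency graph if this graph is bipartite, and the diameter of its bipartite double cover otherwise. With the projectors attached to these operators in place of the Calder\'on projectors, the multi-trace operator has finite spectrum, given by the formula of \cite{Claeys} on an invariant subspace that contains all local Cauchy data (Corollary \ref{Spectrum}). We also prove finite termination for a standard discretization, with a count that does not depend on the mesh, for all but finitely many frequencies on each mesh (Theorem \ref{Discrete}).

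These are existence results. Like an exterior Dirichlet-to-Neumann map, our $\Lambda_j$ acts non-locally on all of $\partial\Omega_j$ and depends on the whole medium. We make no claim about its norm, its symmetry or the cost of computing it. The idea of the construction is to reserve highly oscillating modes on each interface for messages between neighbours. Signalling through the system being controlled is a classical device in decentralized control \cite{CM}, and delays are compensated as in Smith's predictor \cite{Smith}. The main difficulty is that messages and waves are carried by the same traces, and that their interference has to be cancelled exactly, from any initial guess.

The paper is organized as follows. Section \ref{Setting} describes the geometry and the transmission problem, and Section \ref{Traces} introduces trace spaces on which $\Pi$ is continuous in spite of junctions. In Section \ref{Iteration} we define the iteration and establish the two analytic facts that we need about it. Section \ref{Examples} examines elementary configurations. Section \ref{General} contains the construction, the main theorem and its spectral consequence. Section \ref{DiscreteSec} deals with the discrete problem.

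\section{Setting of the problem}\label{Setting}

Let $d=2$ or $3$, and $\R^d=\cup_{j=0}^n\overline\Omega_j$ with $n\geq1$. The $\Omega_j$ are disjoint connected Lipschitz polyhedra (polygons if $d=2$), and $\R^d\setminus\Omega_0$ is bounded. We fix an open cube $Q\supset\R^d\setminus\Omega_0$ and a conforming simplicial mesh $\cT_0$ of $Q$ that resolves the sets $\omega_j:=\Omega_j\cap Q$. We write $\Gamma_j:=\partial\Omega_j$ and $\Sigma:=\cup_j\Gamma_j$. A \emph{face} is a $(d-1)$-dimensional face of $\cT_0$ contained in $\Sigma$, and for $j\neq k$ the interface $\Gamma_{jk}$ is the union of the faces shared by $\Gamma_j$ and $\Gamma_k$. Any number of sub-domains may meet along an edge or at a vertex.

\paragraph{Adjacency graph} We write $j\sim k$ if $\Gamma_{jk}\neq\emptyset$. This defines a connected graph. For each pair $(j,k)$ and each parity, consider the shortest walk from $j$ to $k$ whose length has this parity, if there is one. We let $\delta$ be the largest of these lengths, and $D\leq\delta$ the largest odd one. If the graph is bipartite, $\delta$ is its diameter. In general
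\[
\mathrm{diam}\leq\delta\leq 2\,\mathrm{diam}+1 .
\]
Indeed a non-bipartite graph has an edge $l\sim l'$ whose ends are at the same distance from $j$. Walking from $j$ to $l'$, either directly or through $l$, and then to $k$, gives both parities.

\paragraph{Transmission problem} Given wave numbers $\kappa_j>0$ and a compactly supported $f\in\mL^2(\R^d)$, a \emph{local solution} is a tuple $u=(u_j)$ with $u_j\in\mH^1_\loc(\overline\Omega_j)$ and
\begin{equation}\label{Local}
-\Delta u_j-\kappa_j^2u_j=f\quad\textrm{in }\Omega_j,\qquad u_0\textrm{ outgoing}.
\end{equation}
It is called homogeneous if $f=0$. The transmission problem asks for the local solution whose values and normal derivatives match across all interfaces. Scattering of an incident wave $u_{\mathrm{inc}}$ corresponds to $f=(\kappa_j^2-\kappa_0^2)u_{\mathrm{inc}}$ in $\Omega_j$.

\paragraph{Trace operators} We denote by $\gd^ju$ and $\gn^ju$ the Dirichlet trace and the outward Neumann trace of $u_j$ on $\Gamma_j$. We set $\gd u=(\gd^ju)_j$, $\gn u=(\gn^ju)_j$ and $\gamma(u)=(\gd u,\gn u)$. Standard facts on traces, Rellich's lemma and the Fredholm theory of exterior problems \cite{McLean} are used freely. So is unique continuation: a homogeneous solution in $\Omega_j$ whose two traces vanish on a face is zero.

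\section{Trace spaces}\label{Traces}

With junctions, swapping traces is not continuous in the energy norms, so we ask for slightly more regularity. For $0<s<1/2$ and $j\sim k$, set
\[
\DD_{jk}:=\prod_{\tau\subset\Gamma_{jk}}\mH^{s+1/2}(\tau),\qquad
\LL_{jk}:=\prod_{\tau\subset\Gamma_{jk}}\mH^{s-1/2}(\tau),
\]
the products being taken over faces. Let $\DD_j:=\prod_{k\sim j}\DD_{jk}$ and $\DD:=\prod_j\DD_j$, and define $\LL_j$ and $\LL$ likewise. Since $|s-1/2|<1/2$, we have $\LL_j=\mH^{s-1/2}(\Gamma_j)$. The multi-trace space is $\HH:=\DD\times\LL$.

The swap $(Xv)_{jk}:=v_{kj}$ is a unitary involution on $\DD$, on $\LL$, and on any product indexed in the same way. The transmission conditions read $\Pi\gamma(u)=\gamma(u)$, where
\[
\Pi(v,p):=(Xv,-Xp).
\]
We also need the anti-transmission conditions $\Pi\gamma(u)=-\gamma(u)$. Conditions of this kind appear in the uniqueness proof of \cite{Claeys}, for fields defined outside the sub-domains.

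For $|t|<1/2$ let $\cH^t:=\prod_j\mH^{1+t}(\omega_j)$. For $\sigma=\pm1$ let $J_\sigma u:=\gd u-\sigma X\gd u$, and let $V^t_\sigma$ be the kernel of $J_\sigma$ in $\cH^t$. We also set $J_0:=0$ and $V_0^t:=\cH^t$. The form
\[
\mathfrak a(u,\varphi):=\sum_j\int_{\omega_j}\nabla u_j\cdot\nabla\overline\varphi_j+u_j\overline\varphi_j
\]
is continuous on $\cH^t\times\cH^{-t}$, because $\nabla$ maps $\mH^{1\pm t}(\omega_j)$ into $\mH^{\pm t}(\omega_j)^d$ and these last two spaces are dual to each other. The next lemma is proved by the multilevel technique of \cite{Oswald}.

\begin{lemma}\label{Shift}
Let $\sigma\in\{0,+1,-1\}$.
\begin{itemize}
\item[i)] For $0<s<1/2$ and $u\in\cH^s$, there is $\tilde u\in\cH^s$ with $J_\sigma\tilde u=J_\sigma u$ and $\|\tilde u\|_{\cH^s}\leq C\|J_\sigma u\|_{\DD}$.
\item[ii)] There is $s_0\in(0,1/2)$ such that, for $|t|<s_0$, the form $\mathfrak a$ induces an isomorphism from $V^t_\sigma$ onto the anti-dual of $V^{-t}_\sigma$.
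\end{itemize}
\end{lemma}

\begin{proof}
Let $\cT_i$ be nested, shape regular, uniform refinements of $\cT_0$, and $h_i:=2^{-i}$. Let $\cS_i$ consist of the tuples $(v_j)$ with $v_j$ continuous and piecewise affine on the mesh induced by $\cT_i$ on $\overline\omega_j$. We use three facts.

(a) Each $g\in J_\sigma\cS_i$ equals $J_\sigma v$ for some $v\in\cS_i$ with $\|v\|_{\mL^2}\leq Ch_i^{1/2}\|g\|_{\mL^2(\Sigma)}$. Indeed $J_\sigma$ acts on $\cS_i$ node by node, through finitely many different matrices, and it suffices to apply their pseudo-inverses.

(b) If $v_i\in\cS_i$ and $|t|<1/2$, then $\|\sum_iv_i\|^2_{\cH^t}\leq C\sum_ih_i^{-2-2t}\|v_i\|^2_{\mL^2}$.

(c) If linear maps $U_i$ satisfy $\|U_ig\|\leq Ch_i^\theta\|g\|_{\mH^\theta}$ for all $\theta$ in an open interval, then $\sum_ih_i^{-2\theta}\|U_ig\|^2\leq C\|g\|^2_{\mH^\theta}$ for the same $\theta$.

Fact (b) follows from the inverse inequality $\|v_i\|_{\cH^t}\leq Ch_i^{-1-t}\|v_i\|_{\mL^2}$. Both (b) and (c) use that real interpolation, with second index $2$, between two sequence spaces with different geometric weights gives a weighted $\ell^2$ space \cite[Thm.~5.6.1]{BL}.

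To prove i), we define on each face $\tau$ a piecewise affine interpolant $I_ig$. If $d=2$ it is the nodal interpolant. If $d=3$, its value is $0$ at the vertices of $\tau$. At any other node of $\partial\tau$, it is the mean of $g$ over an edge of $\cT_i$ that contains this node and lies in $\partial\tau$; the same edge is used for all faces containing the node. At an interior node it is the mean over an adjacent triangle in $\tau$. For $1/2<\theta<1$ we have
\[
\|g-I_ig\|_{\mL^2(\tau)}\leq Ch_i^\theta\|g\|_{\mH^\theta(\tau)} .
\]
This follows from the Bramble--Hilbert lemma, except near the vertices of $\tau$ when $d=3$. There we also use the embedding $\mH^\theta(\tau)\subset\mL^{2/(1-\theta)}(\tau)$, which bounds the $\mL^2$ norm of $g$ on a disc of radius $Ch_i$ by $Ch_i^\theta\|g\|_{\mH^\theta}$.

Now let $g=J_\sigma u$. Since $s>0$, each $u_j$ is continuous if $d=2$, and has a single-valued $\mL^2$ trace on the edges of $\cT_0$ in $\Gamma_j$ if $d=3$. The same rules can thus be applied to $u_j$, which shows that $I_ig\in J_\sigma\cS_i$. Hence $g_i:=I_ig-I_{i-1}g$, with $I_{-1}:=0$, belongs to $J_\sigma\cS_i$. By (c), $\sum_ih_i^{-1-2s}\|g_i\|^2_{\mL^2(\Sigma)}\leq C\|g\|_\DD^2$. We lift each $g_i$ by (a) and sum by (b). This gives $\tilde u$.

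To prove ii), let $u\in\cH^t$ and let $u^i\in\cS_i$ be its Cl\'ement interpolant in each sub-domain, so that
\[
\|u-u^i\|_{\mL^2}+h_i^{1/2}\|\gd(u-u^i)\|_{\mL^2(\Sigma)}\leq Ch_i^{1+t}\|u\|_{\cH^t}.
\]
If $J_\sigma u=0$, then $J_\sigma u^i=J_\sigma(u^i-u)$, and (a) corrects $u^i$ into an element of $\cS_i\cap\ker J_\sigma$. Let $\mathcal Q_i$ be the $\mL^2$-orthogonal projector onto this space, with $\mathcal Q_{-1}:=0$. By (b) and (c),
\[
\|u\|^2_{\cH^t}\simeq\sum_ih_i^{-2-2t}\|(\mathcal Q_i-\mathcal Q_{i-1})u\|^2_{\mL^2}\qquad\forall u\in V^t_\sigma ,
\]
and any series of such blocks with finite right-hand side converges in $V^t_\sigma$. So the $V^t_\sigma$ are weighted $\ell^2$ sums of fixed spaces, and form a complex interpolation scale. The form $\mathfrak a$ is coercive on $V^0_\sigma$. By \v Sne\u\i berg's theorem \cite{Sneiberg}, an operator that is bounded between two complex interpolation scales, and invertible at one interior value of the parameter, is invertible at nearby values.
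\end{proof}

From now on $s\in(0,s_0)$ is fixed.

\section{Local Schwarz iteration}\label{Iteration}

We first draw the consequences of Lemma \ref{Shift} for local solutions.

\begin{lemma}\label{Regularity}
If $u$ is a local solution with $\gn u\in\LL$, then $\gamma(u)\in\HH$. If moreover $f=0$, then for $\sigma=\pm1$,
\[
\|\gd u\|_\DD\leq C\big(\|\gn u\|_\LL+\|u\|_{\cH^0}\big),\qquad
\|\gamma(u)\|_\HH\leq C\big(\|(\Id-\sigma\Pi)\gamma(u)\|_\HH+\|u\|_{\cH^0}\big).
\]
\end{lemma}

\begin{proof}
Take $\chi\in C^\infty_{\mathrm{comp}}(Q)$ equal to $1$ near $\R^d\setminus\Omega_0$. Green's formula gives
\begin{equation}\label{Green}
\mathfrak a(\chi u,\varphi)=\sum_j\langle\gn^ju,\gd^j\overline\varphi\rangle+\int_Qg\,\overline\varphi,\qquad
\|g\|_{\mL^2}\leq C(\|u\|_{\cH^0}+\|f\|_{\mL^2}).
\end{equation}
The right-hand side is continuous on $\cH^{-s}$. Lemma \ref{Shift} ii) with $\sigma=0$ yields $\chi u\in\cH^s$ and the first estimate.

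For $\varphi\in V_\sigma^{-s}$, the boundary terms in (\ref{Green}) only involve $\gn u+\sigma X\gn u$, which is the second component of $(\Id-\sigma\Pi)\gamma(u)$. The first component is $J_\sigma(\chi u)$, and we lift it to $\tilde u$ by Lemma \ref{Shift} i). Applying ii) to $\chi u-\tilde u\in V^s_\sigma$ bounds $\|\chi u\|_{\cH^s}$ by the right-hand side of the second estimate. Finally (\ref{Green}), tested with liftings of $\mH^{1/2-s}(\Gamma_j)$, bounds $\|\gn u\|_\LL$ by $C(\|\chi u\|_{\cH^s}+\|u\|_{\cH^0})$.
\end{proof}

\begin{lemma}\label{WellPosed}
For $\sigma=\pm1$ and any $f$, there is a unique local solution $u^\sigma$ with $\gamma(u^\sigma)\in\HH$ and $\Pi\gamma(u^\sigma)=\sigma\gamma(u^\sigma)$.
\end{lemma}

\begin{proof}
Assume first that $f=0$. The interface conditions give $\sum_j\langle\gn^ju,\gd^j\overline u\rangle=0$. By Green's formula the flux of $u_0$ at infinity vanishes, so $u_0=0$ by Rellich's lemma. Unique continuation along the adjacency graph gives $u=0$.

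For existence, consider the variational problem on a large ball, with the constraint $J_\sigma u=0$ and the exterior Dirichlet-to-Neumann map on the sphere. It is Fredholm of index $0$. Any solution satisfies (\ref{Green}) without boundary terms for all $\varphi\in V^0_\sigma$, so $\chi u\in V^s_\sigma$ by Lemma \ref{Shift}. Hence $\gamma(u)\in\HH$, and $\Pi\gamma(u)=\sigma\gamma(u)$. The uniqueness just proved then gives existence.
\end{proof}

\paragraph{Parametrization of local solutions} Neumann problems may be resonant, so we use Robin data. Let $\eta$ be multiplication by the constant $\eta_{jk}:=\imath(2\zeta-j-k)/(k-j)$ on the component $(j,k)$, where $\zeta\in\C$. Then $\eta X=-X\eta$. The problem in $\Omega_j$ with prescribed $(\gn u+\eta\gd u)_j$ is Fredholm of index $0$ and depends analytically on $\zeta$. For $\zeta=j$ it is the impedance problem with $\eta_{jk}=-\imath$, which is uniquely solvable. By the analytic Fredholm theorem, we can fix $\zeta$ such that all $n+1$ problems are uniquely solvable.

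Homogeneous local solutions with traces in $\HH$ are thus parametrized by $q:=\gn u+\eta\gd u\in\LL$. By Lemma \ref{Regularity}, $\gd u=Nq$ with $N=\mathrm{diag}(N_j)$ and $N_j:\LL_j\to\DD_j$ bounded. We denote by $\cC\subset\HH$ the space of traces of these solutions. Since $\eta X=-X\eta$, the operator $\Pi$ keeps the form $(v,q)\mapsto(Xv,-Xq)$ in the coordinates $(v,q)=(v,p+\eta v)$. A central role is played by
\[
W:=XN+NX:\LL\to\DD .
\]
It commutes with $X$, and its block $W_{jk}:\LL_k\to\DD_j$ vanishes unless $j\sim k$.

\begin{proposition}\label{Below}
There is $c>0$ such that $\|Wq\|_\DD\geq c\|q\|_\LL$ for all $q\in\LL$.
\end{proposition}

\begin{proof}
The map $q\mapsto u$ is compact from $\LL$ to $\cH^0$, because $\LL_j$ is compactly embedded in $\mH^{-1/2}(\Gamma_j)$. By Lemma \ref{WellPosed}, $\Id-\sigma\Pi$ is injective on $\cC$. The usual compactness argument therefore removes the last term from the second estimate of Lemma \ref{Regularity}, so that
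\[
\|q\|_\LL\leq C\big(\|Nq-\sigma XNq\|_\DD+\|q+\sigma Xq\|_\LL\big).
\]
If $Xq=-\sigma q$, the right-hand side equals $C\|Wq\|_\DD$. The two eigenspaces of $X$ are orthogonal, in $\LL$ and in $\DD$, and $W$ commutes with $X$. The result follows.
\end{proof}

\begin{lemma}\label{Oscillation}
For $j\sim k$, there are sequences $e_i\rightharpoonup0$ in $\LL_{jk}$ and $r_i\rightharpoonup0$ in the dual of $\DD_{jk}$ such that $r_i(N_je_i)$ and $r_i(N_ke_i)$ converge to positive numbers.
\end{lemma}

Here $e_i$ is extended by zero, and $r_i$ acts on the restriction to $\Gamma_{jk}$.

\begin{proof}
Take a face $\tau\subset\Gamma_{jk}$, a non-zero $\psi\in C^\infty_{\mathrm{comp}}(\tau)$ and a unit vector $\xi$ tangent to $\tau$. Set $\psi_\lambda:=\lambda^{1/2}\psi\,e^{\imath\lambda\xi\cdot x}$. As $\lambda\to\infty$, $e_\lambda:=\lambda^{-s}\psi_\lambda$ and $r_\lambda(v):=\lambda^s\int_\tau v\overline\psi_\lambda$ tend weakly to zero in the required spaces. Moreover $\psi_\lambda\rightharpoonup0$ in $\mH^{-1/2}(\Gamma_j)$, with norm bounded below.

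The homogeneous solution $u_\lambda$ in $\Omega_j$ with Robin datum $\psi_\lambda$ tends weakly to zero in $\mH^1_\loc$. It thus tends strongly to zero in $\mL^2(\omega_j)$, in $\mL^2(\Gamma_j)$, and in $C^1$ on compact subsets of $\Omega_j$. Green's formula gives
\[
r_\lambda(N_je_\lambda)=\|\nabla u_\lambda\|^2_{\mL^2(\omega_j)}+o(1),\qquad
\|\psi_\lambda\|_{\mH^{-1/2}(\Gamma_j)}\leq C\|\nabla u_\lambda\|_{\mL^2(\omega_j)}+o(1).
\]
The same holds in $\Omega_k$, and it remains to extract a subsequence.
\end{proof}

\paragraph{The iteration} Let $\Lambda=\mathrm{diag}(\Lambda_j)$ with $\Lambda_j:\DD_j\to\LL_j$ bounded, and let $B(v,p):=p+\Lambda v$. We call $\Lambda$ \emph{admissible} if $B:\cC\to\LL$ is an isomorphism, which means that the local problems below are uniquely solvable. Starting from any $\fu^0\in\HH$, the Schwarz method computes local solutions $u^{m+1}$, with $\fu^{m+1}:=\gamma(u^{m+1})\in\HH$, from
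\begin{equation}\label{Schwarz}
B\fu^{m+1}=B\,\Pi\fu^m .
\end{equation}
The problem in $\Omega_j$ only involves the latest traces of the neighbours on the common faces. We say that the method \emph{terminates in $M$ iterations} if $u^M$ solves the transmission problem for all $f$ and all $\fu^0$.

Let $P_\Lambda$ be the projector onto $\cC$ along $\ker B$. It is block diagonal, and (\ref{Schwarz}) reads
\begin{equation}\label{Jacobi}
\fu^{m+1}=P_\Lambda\Pi\fu^m+\fg ,
\end{equation}
where $\fg$ is the trace of the local solution with $B\fg=0$. This has the form of the multi-trace Jacobi iteration of \cite{CDG}, with the Calder\'on projector replaced by another projector onto the local Cauchy data.

After one step the error belongs to $\cC$. With $\Lambda':=\Lambda-\eta$, its parameter evolves according to $(\Id+\Lambda'N)q^{m+1}=(-X+\Lambda'XN)q^m$. Set $F:=(\Id+\Lambda'N)^{-1}\Lambda'$, so that $(\Id+\Lambda'N)^{-1}=\Id-FN$. We obtain
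\begin{equation}\label{DefT}
q^{m+1}=Tq^m,\qquad T:=-X+FW .
\end{equation}
Conversely, any bounded $F=\mathrm{diag}(F_j):\DD\to\LL$ with $\Id-FN$ invertible arises from the admissible operator $\Lambda=\eta+(\Id-FN)^{-1}F$. If $T^m=0$, the method terminates in $m+1$ iterations.

\section{Examples}\label{Examples}

\subsection{Two domain configuration}

If $n=1$, then $W_{01}=W_{10}=N_0+N_1$. By Proposition \ref{Below} this operator has a left inverse. Taking it for both $F_0$ and $F_1$ gives $T=0$. Formally $\Lambda'_0=N_1^{-1}$ and $\Lambda'_1=N_0^{-1}$, which is the choice of \cite{NRS}.

\subsection{Three domain configuration}

Take two squares with a common side, surrounded by $\Omega_0$, as in the last experiment of \cite{Claeys}. The adjacency graph is a triangle and $\delta=3$. Theorem \ref{Main} will show that the smallest possible number of iterations lies between $4$ and $10$.

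To see why termination is plausible, consider the fictitious case where $\DD=\LL$ and $N=\Id/2$, so that different interfaces do not interact. Then $W=X$ and $T=(F-\Id)X$. Each sub-domain may now forward what it receives on one interface to any other, and many routings are nilpotent. The true $N$ is not close to this model. However, Lemma \ref{Oscillation} will let us reproduce the model exactly on a subspace.

\section{Nilpotency in a general configuration}\label{General}

The construction uses nothing about $N$ except Proposition \ref{Below} and Lemma \ref{Oscillation}. Its first step is an induction of the kind used in \cite{AS} to find diagonal compressions of operators.

\begin{lemma}\label{Channels}
Let $\cZ$ be a separable Hilbert space with a given orthonormal basis. For $j\sim k$ there are bounded operators $E_{jk}=E_{kj}:\cZ\to\LL_{jk}$ and $R_{jk}=R_{kj}:\DD_{jk}\to\cZ$ such that $E:=\mathrm{diag}(E_{jk})$ and $R:=\mathrm{diag}(R_{jk})$ satisfy
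\[
RNE=\mathrm{diag}(\nu_{jk}),\qquad RWE=X .
\]
Each $\nu_{jk}$ is invertible and diagonal in the given basis, and $\nu_{jk}+\nu_{kj}=\Id$.
\end{lemma}

\begin{proof}
Enumerate the pairs made of an interface and a basis vector. For each pair in turn, with interface $\Gamma_{jk}$, we choose a vector $e\in\LL_{jk}$ and a functional $r$ on $\DD_{jk}$, subject to two requirements. First, $e$ and $r$ are orthogonal to the vectors and functionals already chosen on this interface. Second, $r'(N_le)=0$ and $r(N_le')=0$ for $l\in\{j,k\}$ and for all $(e',r')$ already chosen on an interface of $\Omega_l$.

These are finitely many continuous linear constraints on $e$, and finitely many on $r$. Projecting a weakly null sequence orthogonally onto a closed subspace of finite codimension changes it by a sequence that tends to zero in norm. By Lemma \ref{Oscillation}, we can therefore satisfy the constraints with $e$ and $r$ uniformly bounded, and with $r(N_je)$ and $r(N_ke)$ as close as we wish to two fixed positive numbers. We then divide $r$ by $r(N_je)+r(N_ke)$.

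Let $E_{jk}$ map each basis vector to its $e$, and let the coordinates of $R_{jk}$ be the functionals $r$. Both operators are bounded by orthogonality, and $\nu:=RNE$ has the stated form. Since $E$ and $R$ commute with $X$, we get $RWE=(X\nu X+\nu)X=X$.
\end{proof}

\begin{proposition}\label{Nilpotent}
There is a bounded $F=\mathrm{diag}(F_j)$ such that $\Id-FN$ is invertible and $(-X+FW)^{2D+3}=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: reading and writing.} A message is an element $b=(b^0,\dots,b^{D-1})$ of $\cM:=(\DD\times\LL)^D$. Let $\cZ$ be the direct sum of copies of $\cM$ indexed by the ordered pairs $(l,k)$ with $l\sim k$. The copy $(l,k)$ is reserved for what $k$ tells $l$. Let $\iota_{lk}:\cM\to\cZ$ be its injection, and let $S_l$ be the orthogonal projector onto the sum of the copies $(l,k)$, $k\sim l$. We apply Lemma \ref{Channels} with a union of bases of the copies, so that $\nu$ commutes with each $S_l$. We write $E_k:=\mathrm{diag}(E_{kl})_{l\sim k}$, and define $R_k$ and $\nu_k$ likewise.

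For $w_l\in\DD_l$, $a\in\LL_k$ and $b\in\cM$, set
\[
\begin{array}{ll}
\rho_lw_l:=S_l\sum_{k\sim l}R_{lk}w_{lk},\qquad &
K_ka:=\big(S_kR_{kl}(N_ka)_{kl}\big)_{l\sim k},\\[6pt]
\Phi_kb:=E_k\big(\iota_{lk}b\big)_{l\sim k}, &
\Psi_ka:=a-E_k\big(\rho_lW_{lk}a+\nu_{kl}^{-1}(K_ka)_l\big)_{l\sim k}.
\end{array}
\]
For any $x=(x_l)_{l\sim k}$ with $x_l\in\cZ$, Lemma \ref{Channels} gives $\rho_lW_{lk}E_kx=S_lx_l$ and $K_kE_kx=(S_k\nu_{kl}x_l)_{l\sim k}$. As $S_kS_l=0$ for $l\neq k$, we deduce, for $l\sim k$,
\begin{equation}\label{ReadWrite}
\rho_lW_{lk}\Phi_k=\iota_{lk},\qquad \rho_lW_{lk}\Psi_k=0,\qquad K_k\Phi_k=0,\qquad K_k\Psi_k=0 .
\end{equation}
In words, $\rho_l$ reads messages, $\Phi_k$ sends a message to all the neighbours of $k$, and $\Psi_k$ applies a correction without disturbing any message. The last two identities will serve for admissibility.

The operator $E$ has the left inverse $\nu^{-1}RN$, so its range is closed. Let $\pi=\mathrm{diag}(\pi_j)$ be the orthogonal projector onto the orthogonal complement of this range, and let $P_0:=\Id-EXRW$. Both commute with $X$. Using $RWE=X$ and $P_0E=0$, we find
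\begin{equation}\label{Proj}
RWP_0=0,\qquad \pi P_0=\pi,\qquad P_0\pi=P_0,\qquad \pi\Phi=0,\qquad \pi\Psi=\pi ,
\end{equation}
where $\Phi:=\mathrm{diag}(\Phi_k)$ and $\Psi:=\mathrm{diag}(\Psi_k)$. By Proposition \ref{Below}, $G:=\pi(W^*W)^{-1}W^*$ is bounded, and $GW=\pi$.

Let $n_t(j,k)$ be the number of walks of length $t$ from $k$ to $j$. A walk can be lengthened by two steps by going back and forth. Hence
\begin{equation}\label{Support}
G_{jk}\neq0\ \Rightarrow\ n_D(j,k)>0,\qquad (X^t)_{jk}\neq0\ \Rightarrow\ n_t(j,k)>0 .
\end{equation}
Indeed, if the graph is not bipartite, any two vertices are joined by an odd walk. If it is bipartite, $W$ exchanges the two colours, and so does $G$.

\medskip
\emph{Step 2: definition of $F_j$.} Let $\varepsilon>0$, to be fixed in Step 4. Given $w_j\in\DD_j$, we write $\rho_jw_j=\sum_{k\sim j}\iota_{jk}\beta_{jk}$ with $\beta_{jk}\in\cM$. These are the messages received by $j$. We subtract their effect from $w_j$, and we add them up entry by entry:
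\[
z_j:=w_j-\sum_{k\sim j}W_{jk}\Phi_k\beta_{jk},\qquad
g_j^t:=\sum_{k\sim j}\beta_{jk}^{t-1}\in\DD\times\LL\quad(1\leq t\leq D).
\]
When $n_t(j,k)>0$, we write the component of $g^t_j$ in $\DD_k\times\LL_k$ as $n_t(j,k)\,(\varepsilon z_k^{j,t},a_k^{j,t})$. In view of (\ref{Support}), we may set
\[
a_j:=-\pi_j\Big(\sum_kG_{jk}z_k^{j,D}+\sum_{t=1}^D\sum_k\big((-X)^t\big)_{jk}\,a_k^{j,t}\Big),
\]
the sums running over non-zero blocks. The message sent by $j$ is
\[
b_j:=\big((\varepsilon z_j,a_j),\,g^1_j,\dots,g_j^{D-1}\big),
\]
where $\DD_j\times\LL_j$ is regarded as a subspace of $\DD\times\LL$. All these quantities are bounded linear functions of $w_j$ alone. We define
\[
F_jw_j:=E_jR_jw_j+\Psi_ja_j+\Phi_jb_j .
\]

\emph{Step 3: nilpotency.} Let $q(0)\in\LL$ be arbitrary, $q(m):=T^mq(0)$ and $w(m):=Wq(m)$. We denote by $z(m)$, $a(m)$, and so on, the quantities computed from $w(m)$ in Step 2. Since $-X+ERW=-XP_0$,
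\begin{equation}\label{Dyn}
q(m+1)=-XP_0q(m)+\Psi a(m)+\Phi b(m).
\end{equation}
The first term on the right is annihilated by $RW$. Therefore (\ref{ReadWrite}) gives
\[
\beta_{jk}(m+1)=b_k(m)\qquad\forall m\geq0 .
\]
So messages are transmitted exactly, whatever the initial state. By induction on $t$, we get $g_j^t(m)=\sum_kn_t(j,k)\,b_k^0(m-t)$ for $m\geq t$. This means
\begin{equation}\label{Delay}
z_k^{j,t}(m)=z_k(m-t),\qquad a_k^{j,t}(m)=a_k(m-t)\qquad(m\geq t).
\end{equation}
We also obtain, for $m\geq1$,
\begin{equation}\label{Clean}
z(m)=W\big(q(m)-\Phi b(m-1)\big)=W\big(-XP_0q(m-1)+\Psi a(m-1)\big).
\end{equation}

Set $y(m):=\pi q(m)$. Since $\pi a=a$, the identities (\ref{Proj}), (\ref{Dyn}) and (\ref{Clean}) give
\[
y(m+1)=-Xy(m)+a(m)\quad(m\geq0),\qquad Gz(m)=y(m)\quad(m\geq1).
\]
For $m\geq D+1$, the definition of $a_j$ and (\ref{Delay}) then yield
\[
a(m)=-y(m-D)-\sum_{t=1}^D(-X)^ta(m-t).
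\]
As $D$ is odd, $(-X)^{D+1}=\Id$, and therefore
\[
y(m+1)=(-X)^{D+1}y(m-D)+\sum_{t=0}^D(-X)^ta(m-t)=0 .
\]
Thus, for $m\geq D+2$, we have $y(m)=0$, $a(m)=y(m+1)+Xy(m)=0$ and $P_0q(m)=P_0y(m)=0$. By (\ref{Clean}), $z(m)=0$ for $m\geq D+3$, so $b^0(m)=0$ for these $m$. The entry $b^t(m)$ only depends on $b^0(m-t)$, and $t\leq D-1$. Hence $b(m)=0$ for $m\geq2D+2$. Now (\ref{Dyn}) gives $q(2D+3)=0$.

\medskip
\emph{Step 4: admissibility.} The operator $O_j:=\Id-E_jR_jN_j$ is invertible on $\LL_j$, because $\Id-R_jN_jE_j=\Id-\nu_j$ is. By (\ref{ReadWrite}),
\begin{equation}\label{Quotient}
K_j(\Id-F_jN_j)=K_jO_j=(\Id-\nu_j)K_j .
\end{equation}
In particular $O_j$ restricts to an automorphism of $\ker K_j$. If $q\in\ker K_j$, then $\rho_jN_jq=0$. Step 2 applied to $w_j=N_jq$ then gives $\beta_{jk}=0$, $a_j=0$ and $z_j=N_jq$, so that
\[
(\Id-F_jN_j)q=O_jq-\varepsilon\,\Phi_j\big((N_jq,0),0,\dots,0\big).
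\]
None of $K_j$, $O_j$ and $\Phi_j$ depends on $\varepsilon$. So we can fix $\varepsilon$ small enough for $\Id-F_jN_j$ to be an automorphism of $\ker K_j$, for every $j$. By (\ref{Quotient}), it induces on $\LL_j/\ker K_j$ the same automorphism as $O_j$. Hence it is invertible on $\LL_j$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{Main}
Consider any polyhedral partition as in Section \ref{Setting}, any wave numbers $\kappa_0,\dots,\kappa_n>0$, and $0<s<s_0$. There is an admissible $\Lambda$ for which the Schwarz method (\ref{Schwarz}) terminates in $2\delta+4$ iterations. Conversely, if the method terminates in $M$ iterations for some admissible $\Lambda$, then $M\geq\delta+1$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{Nilpotent}, from (\ref{DefT}), and from $D\leq\delta$.

Assume that the method terminates in $M\leq\delta$ iterations. Taking $f=0$ in (\ref{Jacobi}) gives $(P_\Lambda\Pi)^M=0$. Choose a walk $j=j_0\sim j_1\sim\dots\sim j_\delta=k$ which is the shortest from $j$ to $k$ among those of its parity. Let $\phi$ be a plane wave of wave number $\kappa_j$. Let $f:=\overline\phi$ on a small closed ball $U\subset\Omega_j$, and $f:=0$ elsewhere. Then $\fg$ is supported by the index $j$. The solutions of Lemma \ref{WellPosed} satisfy $\gamma(u^\sigma)=\sigma P_\Lambda\Pi\gamma(u^\sigma)+\fg$, whence
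\[
\gamma(u^\sigma)=\sum_{t<M}\sigma^t(P_\Lambda\Pi)^t\fg .
\]
Set $u^{[i]}:=(u^++(-1)^iu^-)/2$. This is a local solution, with source $f$ for even $i$ and source $0$ for odd $i$, and $\Pi\gamma(u^{[i]})=\gamma(u^{[i+1]})$. The traces of $u^{[\delta]}$ on $\Gamma_k$ only involve walks from $j$ to $k$ of length $t<\delta$ with $t\equiv\delta\pmod 2$. There is no such walk, so these traces vanish.

By minimality of the walk, $j_i\neq j$ for all even $i>0$. So $u^{[i]}$ solves the homogeneous equation in $\Omega_{j_i}$ for all $i>0$. By unique continuation, going backwards from $i=\delta$, it vanishes there. Then both traces of $u^{[0]}$ vanish on $\Gamma_{jj_1}$, so $u^{[0]}=0$ in $\Omega_j\setminus U$. Testing its equation with $\phi$ gives $|U|=\int f\phi=0$, a contradiction.
\end{proof}

\begin{remark}
The anti-transmission problem cannot be avoided, although it has no physical meaning. If $Wq=0$ and $Xq=\pm q$, then $Tq=\mp q$ for every $F$, and the same holds for approximate kernels. So Proposition \ref{Below} is necessary for $T$ to have spectral radius less than one. For any family $(N_j)$ satisfying Lemma \ref{Oscillation}, it follows that if one choice of $F$ gives geometric convergence, then another gives finite termination.
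\end{remark}

The theorem has the following consequence for the local multi-trace operator built on $A_\Lambda:=2P_\Lambda-\Id$. The argument extends the algebraic computation of \cite{Claeys}.

\begin{corollary}\label{Spectrum}
Let $\Lambda$ be given by Theorem \ref{Main}, and let $\alpha\in\C$. Then $\HH=\HH_0\oplus\HH_+\oplus\HH_-$, where the three closed subspaces are invariant under $A_\Lambda$ and $\Pi$, and $\HH_0\supset\cC+\Pi\cC$. On $\HH_0$, the operator $A_\Lambda\Pi+\Pi A_\Lambda$ is nilpotent, and the spectrum of $A_\Lambda-\alpha\Pi$ consists of the eigenvalues $\pm\sqrt{1+\alpha^2}$. On $\HH_\pm$, which may be trivial, $A_\Lambda-\alpha\Pi=(-1\pm\alpha)\Id$.
\end{corollary}

\begin{proof}
We drop the subscript $\Lambda$ and set $Z:=A\Pi+\Pi A$ and $Y:=A\Pi-\Pi A$. Since $A^2=\Pi^2=\Id$, the operator $Z$ commutes with $A$ and $\Pi$, and $Z^2-4=Y^2$. Moreover $ZP=2P\Pi P$, so $Z^mP=0$ for $m=2\delta+3$. As $Y=2(P\Pi-\Pi P)$, we get $Z^m(Z^2-4)=0$. This gives the decomposition, with $\HH_0:=\ker Z^m$ and $\HH_\pm:=\ker(Z\mp2)$.

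On $\HH_\pm$ we have $P=0$, hence $A=-\Id$ and $\Pi=-Z/2=\mp\Id$. On $\HH_0$, the operator $(A-\alpha\Pi)^2=1+\alpha^2-\alpha Z$ has spectrum $\{1+\alpha^2\}$. Finally, by nilpotency there is $\fu\in\cC\setminus\{0\}$ with $P\Pi\fu=0$. The vectors $\fu$ and $\Pi\fu$ span an invariant plane, on which $A-\alpha\Pi$ has the matrix $\left[\begin{smallmatrix}1&-\alpha\\-\alpha&-1\end{smallmatrix}\right]$. So both eigenvalues occur.
\end{proof}

\section{Discrete counterpart}\label{DiscreteSec}

The preceding construction needs infinitely many modes on each interface. We now show, by a different argument, that finite termination also holds after discretization.

Take a cube divided into equal coarse cubic cells, and a partition into at least two unions of such cells. Let $M_c$ be the number of coarse faces that separate two sub-domains. Each coarse cell is cut into $(2r)^d$ fine cells of width $h$, with $r\geq1$. We discretize $-\Delta u-z\,c\,u=f$, with Dirichlet conditions on the cube, by the cell-centred $(2d+1)$-point scheme. The coefficient $c>0$ is constant on each fine cell, and $z$ is the squared frequency.

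On each side of a fine face lying in an interface, we introduce a flux $p$ and a value $v=u_{\mathrm{cell}}+hp/2$. The scheme is equivalent to the sub-domain equations together with $\Pi(v,p)=(v,p)$. Let $L_j$ be the matrix of the discrete $-\Delta$ in $\Omega_j$ with zero fluxes on the interfaces, and let $C_j$ pick the value in the cell adjacent to each interface face. The discrete Neumann-to-Dirichlet matrices are
\begin{equation}\label{Nh}
N_j(z)=\frac h2\,\Id+\frac1h\,C_j(L_j-zc)^{-1}C_j^{\mathsf T}.
\end{equation}
We consider the iteration
\begin{equation}\label{Relaxed}
B\fu^{m+1}=B\,\Pi\fu^m+\Theta(p^m+Xp^m),\qquad \fu^m=(v^m,p^m),
\end{equation}
with $\Theta=\mathrm{diag}(\Theta_j)$. For $\Theta=0$ it is (\ref{Schwarz}). The additional relaxation term needs no further communication.

\begin{theorem}\label{Discrete}
Fix $h$. For all but finitely many $z\in\C$, there are complex matrices $\Lambda_j$ and $\Theta_j$ such that $\Lambda$ is admissible and (\ref{Relaxed}) terminates in $4M_c+1$ iterations. If the adjacency graph is bipartite, one can take $\Theta=0$.
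\end{theorem}

For instance, on a checkerboard with $J$ sub-domains, the plain Schwarz method can be made exact in at most $4dJ$ iterations. Outside a countable set of frequencies, this holds on every one of the meshes. The proof uses linearization at a special point, as in the work of Hermann and Martin on generic pole placement \cite{HM}.

\begin{proof}
We discard the finitely many $z$ for which the global problem or a local Neumann problem is singular. The computation leading to (\ref{DefT}), with $\eta=0$, gives the iteration matrix
\[
T=-X+FW+H(\Id+X),\qquad H:=(\Id-FN)\Theta .
\]
We look for block diagonal $F$ and $H$ such that $T^{4M_c}=0$ and $\Id-FN$ is invertible. Replacing $(N,F)$ by $(N/h,hF)$ leaves these conditions unchanged. By (\ref{Nh}), we may thus assume that $N(z)\to\Id/2$ as $|z|\to\infty$.

We first treat $N=\Id/2$. Writing $F=\Id+\tilde F-H$, we have $T=\tilde FX+H$. Split the fine faces of each of the $M_c$ coarse faces into two groups of equal size, and regard each group as an edge between two sub-domains. The resulting multigraph is connected and has even degrees. It therefore has an Euler circuit $j_0,\dots,j_\ell$, with $\ell=2M_c$.

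The $t$-th edge carries two blocks of unknowns. We give the number $t$ to the one held by $j_{t-1}$, and the number $2\ell+1-t$ to the one held by $j_t$. All matrices become $2\ell\times2\ell$ arrays of square blocks of equal size, and $X$ reverses the order of the blocks. Call $i'-i$ the offset of the position $(i,i')$. Since $\tilde F$ and $H$ may couple any two blocks held by the same sub-domain, the following entries can be chosen freely:
\begin{itemize}
\item in $\tilde FX$, the entries $(i+1,i)$, and the entries $(t,2\ell+1-t)$ for $1\leq t\leq\ell$, whose offsets are $1,3,\dots,2\ell-1$;
\item in $H$, the entries $(t+1,2\ell+1-t)$ for $1\leq t\leq\ell$, whose offsets are $0,2,\dots,2\ell-2$.
\end{itemize}
Let $T_0$ have the entries $\Id/2$ at the positions $(i+1,i)$, and zero elsewhere. It is obtained with $H=0$ and $\tilde F_0=T_0X$. We have $T_0^{2\ell}=0$, and $\Id-FN=(\Id-\tilde F_0)/2$ is invertible because $\|\tilde F_0\|=1/2$.

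Consider the map $(S,F,H)\mapsto(\Id+S)\,T\,(\Id+S)^{-1}$ near this point and near $S=0$. Its differential is $[S,T_0]+\dot T$, and
\[
2\,[S,T_0]_{i,i'}=S_{i,i'+1}-S_{i-1,i'} ,
\]
where entries out of range are zero. So the commutators are exactly the matrices whose entries add up to zero along each diagonal of non-negative offset. The variations $\dot T$ listed above contain one free entry on each of these diagonals. The differential is therefore onto. By the implicit function theorem, for every $N$ close to $\Id/2$ there are $F$ and $H$ such that $T$ is similar to $T_0$ and $\Id-FN$ is invertible.

If the graph is bipartite, the colour of the sub-domain holding block $i$ is given by the parity of $i$. With $H=0$, the matrix $T$ only has entries of odd offset, for all $N$ and $F$. We restrict $S$ to even offsets. The same differential is then onto the matrices with odd offsets, and we reach the same conclusion with $H=0$.

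In both cases, the set of $z$ for which suitable matrices exist contains all $z$ of large modulus. This set is the projection of a set defined by polynomial equations and non-equations, because $N(z)$ is rational. By Chevalley's theorem it is constructible, and a constructible subset of $\C$ is either finite or has a finite complement.
\end{proof}

Several questions are left open. We do not know the exact minimal number of iterations between $\delta+1$ and $2\delta+4$, nor whether the discrete count can be lowered to the order of $\delta$. We also do not know whether finite termination remains possible when each $\Lambda_j$ must act separately on each interface.

\end{document}
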